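\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The exterior complex $k$-Hessian problem]{A short proof of $C^{1,1}$ regularity for the exterior homogeneous complex $k$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Ma and Zhang showed that the homogeneous complex $k$-Hessian equation outside a strongly pseudoconvex domain with holomorphically convex closure has a unique $C^{1,1}$ solution, with sharp decay at infinity. We give a short proof of their theorem. All estimates, including the second order estimate at the boundary, are obtained for the Perron envelope by comparison. No approximating equation is used.
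\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For $1\le k\le n$, write $S_k$ for the $k$-th elementary symmetric polynomial on $\mathbb R^n$. The complex $k$-Hessian of a real $C^2$ function $u$ on an open subset of $\C^n$ is
\[
H_k(u)=S_k\big(\lambda(u_{i\bar j})\big),
\]
where $\lambda(u_{i\bar j})$ is the vector of eigenvalues of the complex Hessian. If $dd^c=2\sqrt{-1}\,\p\bar\p$ and $\omega=dd^c|z|^2$, then $(dd^cu)^k\wedge\omega^{n-k}$ is a fixed positive multiple of $H_k(u)\,dV$. We study the equation $H_k(u)=0$ outside a bounded domain.

\subsection{Some previous results}
\subsubsection{Bounded domains}
The nondegenerate Dirichlet problem was solved by Caffarelli--Nirenberg--Spruck \cite{CNS} for the real $k$-Hessian equation and by Li \cite{Li} for the complex one. The theory of weak solutions is due to Bedford--Taylor \cite{BT} for $k=n$ and to B\l ocki \cite{B05} for general $k$. For the homogeneous complex Monge--Amp\`ere equation, $C^{1,1}$ regularity was obtained by B\l ocki \cite{B00} for the pluricomplex Green function and by P.~Guan \cite{PG} on ring domains.

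\subsubsection{Exterior domains}
B.~Guan \cite{BG} treated the homogeneous exterior problem for $k=n$. Its analogue for the real $k$-Hessian operator was studied by Xiao \cite{X} and Ma--Zhang \cite{MZ}. The complex problem with $k<n$ was solved by Gao--Ma--Zhang \cite{GMZ}. Recently Gao--Ma--Yu--Zhang \cite{GMYZ} used unitary maps and dilations to give a short reduction of the global second order estimate to the boundary, and so obtained the decay of the full real Hessian. Their argument takes the approximating solutions, the gradient estimate and the boundary Hessian estimate from \cite{GMZ}.

\subsection{Motivation}
The approach of \cite{GMZ,GMYZ} starts from smooth solutions of $H_k=f^\varepsilon>0$ on large bounded rings, which are supplied by \cite{Li}. It needs a weighted gradient estimate, proved by a long computation with symmetric functions. It also needs tangential, mixed and double normal second derivative estimates on both boundaries of the ring.

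The homogeneous equation has more symmetry than its approximations. Its subsolutions form a convex cone which is invariant under translations, unitary maps and dilations. Our purpose is to show that this invariance gives the whole theorem, the boundary estimate included.

\subsection{The main result}
Let $1\le k<n$, and put $\Omega^c=\C^n\setminus\overline\Omega$. The problem is
\begin{equation}\label{eq:main}
\begin{cases}
(dd^cu)^k\wedge\omega^{n-k}=0&\text{in }\Omega^c,\\
u=-1&\text{on }\p\Omega,\\
u(z)\to0&\text{as }|z|\to\infty.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $1\le k<n$. Suppose that $\Omega\subset\C^n$ is a smooth strongly pseudoconvex domain containing $0$, and that $\overline\Omega$ is a holomorphically convex compact subset of a ball centered at $0$. Then \eqref{eq:main} has exactly one $k$-subharmonic solution $u\in C(\overline{\Omega^c})$. It belongs to $C^{1,1}(\overline{\Omega^c})$, and for some $C=C(n,k,\Omega)$,
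\begin{equation}\label{eq:decay}
\begin{cases}
C^{-1}|z|^{2-\frac{2n}k}\le -u(z)\le C|z|^{2-\frac{2n}k}&\text{in }\overline{\Omega^c},\\
|Du(z)|\le C|z|^{1-\frac{2n}k}&\text{in }\overline{\Omega^c},\\
\Delta u(z)+|D^2u(z)|\le C|z|^{-\frac{2n}k}&\text{a.e.\ in }\Omega^c,\\
|Du|_{C^{0,1}(\Omega^c)}\le C.
\end{cases}
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{GMZ} together with the decay of $D^2u$ from \cite[Section 4]{GMYZ}. Our contribution is the proof. From the theory of Hessian equations it uses only the basic properties of $k$-subharmonic functions listed in Section \ref{sec:ksh}. We never differentiate the equation, and we need neither the solvability of a nondegenerate problem nor the Evans--Krylov theorem.

We define $u$ as an upper envelope. The main step concerns the layer $\{0<\rho<s\}$, where $\rho$ is a defining function of $\Omega$. One comparison shows that $u$ has Lipschitz constant $O(s)$ on the level set $\{\rho=s\}$ (Lemma \ref{lem:level}). Two explicit barriers then show that, on each piece of the layer of diameter $O(s)$, the function $u+1$ is a multiple of $\rho$ up to an error $O(s^2)$ (Lemma \ref{lem:layer}). These two lemmas replace all the boundary second derivative estimates. They bound second differences near $\p\Omega$, and a last comparison carries the bound to the rest of $\Omega^c$.

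Several ingredients are borrowed. Moving an envelope to prove its continuity goes back to Walsh \cite{W}. Bounding its second differences by means of holomorphic maps, and then checking the equation almost everywhere, is the method of Bedford--Taylor \cite{BT} for interior regularity in the ball; see also \cite{B00}. Lemma \ref{lem:linear} and the last comparison are finite difference versions of Lemma 2.1 and Proposition 2.2 of \cite{GMYZ}. The subsolution is a nonsmooth version of those in \cite{PG,GMZ}. Lemma \ref{lem:level} is modeled on the use of infinitesimal rotations for mixed boundary derivatives in \cite{CNS}. Dinew--Sroka \cite{DS} point out an obstruction to constructing almost tangential skew-Hermitian fields in the complex setting. It does not arise here, since we allow dilations and only have to match a real gradient at one point.

Section \ref{sec:pre} contains the preliminaries. The estimates are proved in Section \ref{sec:est}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

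\section{Preliminaries}\label{sec:pre}
Throughout, $\gamma=\frac{2n}k-2>0$, and $B_r=B_r(0)$. We write $D$ and $D^2$ for the real gradient and Hessian on $\C^n=\mathbb R^{2n}$, and $\|\cdot\|$ for the operator norm. The letters $c,C,C_0,C_1,\dots$ denote positive constants depending only on $n$, $k$ and $\Omega$. Only $C$ may change from line to line.

\subsection{$k$-subharmonic functions}\label{sec:ksh}
The set $\Gamma_k=\{S_1>0,\dots,S_k>0\}\subset\mathbb R^n$ is an open convex cone, and $S_k=0$ on its boundary. A subharmonic function $w$ is \emph{$k$-subharmonic} if
\[
dd^cw\wedge\alpha_1\wedge\dots\wedge\alpha_{k-1}\wedge\omega^{n-k}\ge0
\]
for all constant real $(1,1)$-forms $\alpha_j$ with eigenvalues in $\overline\Gamma_k$. For $w\in C^2$ this means $\lambda(w_{i\bar j})\in\overline\Gamma_k$. We use the following standard facts, see \cite{B05}.

\begin{itemize}
\item[(a)] Being $k$-subharmonic is a local property, and plurisubharmonic functions have it. It is preserved by sums, positive multiples, finite maxima and mollification. The supremum of a family of $k$-subharmonic functions is $k$-subharmonic if it is finite and continuous.
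\item[(b)] For continuous $k$-subharmonic $w$, the nonnegative measure $(dd^cw)^k\wedge\omega^{n-k}$ is well defined. It is weakly continuous under locally uniform convergence.
\item[(c)] (Comparison principle.) Let $U$ be a bounded open set, and let $w_1,w_2\in C(\overline U)$ be $k$-subharmonic in $U$. If $(dd^cw_2)^k\wedge\omega^{n-k}=0$ in $U$ and $w_1\le w_2$ on $\p U$, then $w_1\le w_2$ in $U$.
\end{itemize}

Away from $0$, the eigenvalues of the complex Hessian of $-|z|^{-\gamma}$ form a positive multiple of $(1,\dots,1,1-\frac nk)$. At this vector $S_j=\binom{n-1}{j-1}(\frac nj-\frac nk)$. So $-|z|^{-\gamma}$ is $k$-subharmonic and solves $H_k=0$ in $\C^n\setminus\{0\}$.

Let $G$ be the group of positive multiples of unitary $n\times n$ matrices. For $T\in G$ and $b\in\C^n$, the map $g(z)=b+Tz$ is holomorphic and pulls $\omega$ back to a constant multiple of $\omega$. Hence $w\circ g$ is $k$-subharmonic whenever $w$ is.

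\begin{lemma}\label{lem:linear}
Let $\zeta,h\in\C^n$ with $|h|<|\zeta|$, and put $t=|h|/|\zeta|$. There are $T_+,T_-\in G$ such that
\[
T_\pm\zeta=\zeta\pm h,\qquad \|T_\pm-I\|\le t,\qquad \|T_++T_--2I\|\le t^2.
\]
\end{lemma}
\begin{proof}
Note that $n\ge2$. In a suitable unitary basis, $\zeta=|\zeta|e_1$ and $h=|\zeta|(\alpha e_1+\beta e_2)$. Put
\[
Q=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix},\qquad
r_\pm=\frac{|\zeta\pm h|}{|\zeta|},\qquad
T_\pm=(I_2\pm Q)\oplus r_\pm I_{n-2}.
\]
The columns of $I_2\pm Q$ are orthogonal and have length $r_\pm$, so $T_\pm\in G$. Likewise $\|Q\|=t$. Finally, $|r_\pm-1|\le t$ and $2\le r_++r_-\le2\sqrt{1+t^2}\le2+t^2$.
\end{proof}

\subsection{Construction of a subsolution}
Let $B_{R_2}$ be the ball in Theorem \ref{thm:main}. Holomorphic convexity means that for each $p\in B_{R_2}\setminus\overline\Omega$ there is a holomorphic function $f$ on $B_{R_2}$ with $|f(p)|>\max_{\overline\Omega}|f|$. Fix $R<R_1<R_2$ with $\overline\Omega\subset B_R$.

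Take $\rho\in C^\infty(\C^n)$ which is negative in $\Omega$, positive in $\Omega^c$, constant near infinity, and has $D\rho\ne0$ on $\p\Omega$. Replace $\rho$ by $e^{A\rho}-1$ with $A$ large, and then by a large multiple. By strong pseudoconvexity there is now $\delta>0$ such that $\{\rho\le\delta\}\subset B_R$ and
\begin{equation}\label{eq:rho}
(\rho_{i\bar j})\ge I,\qquad |D\rho|\ge1\qquad\text{on }\{|\rho|\le\delta\}.
\end{equation}
For $0<s\le\delta$ let $\Sigma_s=\{0<\rho<s\}$, so that $\p\Sigma_s=\p\Omega\cup\{\rho=s\}$. Following the gradient lines of $\rho$, we see that
\begin{equation}\label{eq:dist}
\dist(z,\p\Omega)\le\rho(z),\qquad \dist(z,\{\rho=s\})\le s\qquad\text{for }z\in\overline\Sigma_s.
\end{equation}

Our class of subsolutions is
\[
\mathcal F=\big\{w\in C(\C^n):\ w\text{ is $k$-subharmonic},\ w\le0,\ w\le-1\text{ on }\overline\Omega\big\}.
\]

\begin{lemma}\label{lem:sub}
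There are $\underline u\in\mathcal F$ and $c>0$ such that $\underline u=-1$ on $\overline\Omega$, $\underline u\ge c\rho-1$ on $\overline\Sigma_\delta$, and $\underline u\ge-(R/|z|)^\gamma$ on $\C^n$.
\end{lemma}
\begin{proof}
Let $\rho(p)=\delta$. After scaling the function $f$ above and raising it to a power, we have $|f|<1$ on $\overline\Omega$ and $|f(p)|>1+\delta$. By compactness there are finitely many such $f_j$ for which $\psi=\max_j|f_j|-1$ satisfies $\psi<0$ on $\overline\Omega$ and $\psi>\delta$ on $\{\rho=\delta\}$. Define
\[
\phi=\begin{cases}
0&\text{on }\overline\Omega,\\
\max\{\rho,\psi\}&\text{on }\Sigma_\delta,\\
\psi&\text{on }B_{R_2}\cap\{\rho\ge\delta\}.
\end{cases}
\]
This function equals $\max\{\rho,0\}$ near $\p\Omega$ and $\psi$ near $\{\rho=\delta\}$. So it is continuous and plurisubharmonic in $B_{R_2}$. Choose $c>0$ with $c\phi-1<-(R/R_1)^\gamma$ on $\overline B_{R_1}$, and set
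\[
\underline u=\begin{cases}
\max\{c\phi-1,\,-(R/|z|)^\gamma\}&\text{in }B_{R_1},\\
-(R/|z|)^\gamma&\text{outside }B_{R_1}.
\end{cases}
\]
The maximum equals its second entry near $\p B_{R_1}$, and equals $-1$ on $\overline\Omega$. Thus $\underline u$ has all the stated properties.
\end{proof}

\section{Estimates for the Perron envelope}\label{sec:est}
Define on $\C^n$
\[
u=\sup\{w:w\in\mathcal F\},\qquad v=u+1.
\]
Then $\underline u\le u\le0$, and $u=-1$ on $\overline\Omega$. This section is devoted to the following estimates.

\begin{theorem}\label{thm:est}
The function $u$ is Lipschitz and $k$-subharmonic on $\C^n$. In $\Omega^c$ it satisfies
\begin{gather}
C^{-1}|z|^{-\gamma}\le-u(z)\le C|z|^{-\gamma},\label{eq:C0}\\
|Du(z)|\le C|z|^{-1}|u(z)|\quad\text{a.e.},\label{eq:C1}\\
u(z+h)+u(z-h)-2u(z)\le C|z|^{-2}|u(z)|\,|h|^2.\label{eq:C2}
\end{gather}
The last inequality holds for all sufficiently small $h$, and the required smallness is uniform for $z$ in a compact subset of $\Omega^c$.
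\end{theorem}

\subsection{$C^0$ estimates}
Suppose $B_r(q)\subset\Omega$ and $w\in\mathcal F$. The comparison principle on the annulus $\{r<|z-q|<L\}$ gives $w\le-(r/|z-q|)^\gamma+(r/L)^\gamma$ there. Letting $L\to\infty$, we get
\begin{equation}\label{eq:ball}
u(z)\le-(r/|z-q|)^\gamma\qquad\text{for }|z-q|\ge r.
\end{equation}
The case $q=0$ and Lemma \ref{lem:sub} prove \eqref{eq:C0}.

There is a fixed $r>0$ such that every point of $\p\Omega$ lies on the boundary of a ball of radius $r$ contained in $\Omega$. For $z\in\Omega^c$ and $d=\dist(z,\Omega)$, apply \eqref{eq:ball} to the ball at a boundary point nearest to $z$. This gives $v(z)\le1-(1+d/r)^{-\gamma}\le\gamma d/r$. Therefore
\begin{equation}\label{eq:vdist}
v\le C\dist(\cdot,\Omega)\qquad\text{on }\C^n.
\end{equation}
Together with \eqref{eq:dist}, the bound $v\le1$ and Lemma \ref{lem:sub}, this yields
\begin{equation}\label{eq:vrho}
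v\le C\max\{\rho,0\}\quad\text{on }\C^n,\qquad v\ge c\rho\quad\text{on }\overline\Sigma_\delta.
\end{equation}

\subsection{Gradient estimates}
Let $T\in G$ with $\|T-I\|\le t$, and let $w\in\mathcal F$. By \eqref{eq:vdist}, there is $C_0\ge1$ such that $w\circ T\le u\circ T\le-1+C_0t$ on $\overline\Omega$. If $C_0t<1$, it follows that $(w\circ T)/(1-C_0t)\in\mathcal F$. Taking the supremum over $w$ gives
\[
u\circ T\le(1-C_0t)u\qquad\text{on }\C^n.
\]
With $T=T_+$ from Lemma \ref{lem:linear} for $\zeta=z$, we obtain
\[
u(z+h)-u(z)\le C_0\frac{|u(z)|}{|z|}\,|h|\qquad\text{whenever }C_0|h|<|z|.
\]
For small $h$ the roles of $z$ and $z+h$ can be exchanged. So $u$ is locally Lipschitz away from $0$, and \eqref{eq:C1} holds. Since $u$ is constant on $\overline\Omega$, \eqref{eq:C0} and \eqref{eq:C1} show that $u$ is Lipschitz on $\C^n$. By (a) it is $k$-subharmonic, and hence $u\in\mathcal F$. This has the following consequence.

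\begin{lemma}\label{lem:max}
Let $U\subset\Omega^c$ be open, and let $w\in C(\overline U)$ be $k$-subharmonic in $U$ with $w\le u$ on $\p U$. If $U$ is bounded, or if $w\le0$, then $w\le u$ in $U$. For bounded $U$, the same statement holds with $u$ replaced by $\mu v$, for any constant $\mu>0$.
\end{lemma}
\begin{proof}
If $U$ is bounded, then $w\le0$ by the maximum principle. For $\varepsilon>0$, consider the function equal to $\max\{u,w-\varepsilon\}$ in $U$ and to $u$ elsewhere. It agrees with $u$ near $\p U$, so it lies in $\mathcal F$. Thus $w-\varepsilon\le u$ in $U$, and we let $\varepsilon\to0$. For the last assertion, apply this to $w/\mu-1$.
\end{proof}

\subsection{Second order estimates}
\subsubsection{Estimates near $\p\Omega$}
We first improve the Lipschitz bound along the level sets of $\rho$.

\begin{lemma}\label{lem:level}
If $\rho(x)=\rho(y)=s\in(0,\delta]$, then $|v(x)-v(y)|\le Cs|x-y|$.
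\end{lemma}
\begin{proof}
Put $\ell=|x-y|$. By \eqref{eq:vrho}, both $v(x)$ and $v(y)$ lie in $[0,Cs]$. So we may assume $\ell\sup\|D^2\rho\|<1$. Since $|D\rho(y)|\ge1$, Lemma \ref{lem:linear} gives $T\in G$ with
\[
T\,D\rho(y)=D\rho(x),\qquad\|T-I\|\le C\ell.
\]
The transpose of $T$ as a real linear map is its Hermitian adjoint $T^*$, which also lies in $G$. Let
\[
g(z)=y+T^*(z-x).
\]
Then $\rho\circ g-\rho$ and its gradient vanish at $x$. On $B_R$ we have $|g(z)-z|\le C\ell$ and $\|Dg-I\|\le C\ell$. As $D^2\rho$ is bounded and Lipschitz, it follows that $|D^2(\rho\circ g-\rho)|\le C\ell$ on $B_R$. By Taylor's formula,
\[
|\rho(g(z))-\rho(z)|\le C\ell|z-x|^2\qquad\text{for }z\in B_R.
\]
Using \eqref{eq:vrho} on $\p\Omega$, and the Lipschitz bound for $v$ on $\{\rho=\delta\}$, we find $C_1$ with
\[
v\circ g\le C_1\ell|z-x|^2\quad\text{on }\p\Omega,\qquad
v\circ g\le v+C_1\ell\quad\text{on }\{\rho=\delta\}.
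\]

By \eqref{eq:rho}, the function
\[
w=v\circ g+C_1\ell\,\big(\rho-|z-x|^2\big)
\]
is $k$-subharmonic in $\Sigma_\delta$. On $\p\Omega$ we have $w\le0=v$. On $\{\rho=\delta\}$ we have $w\le v+C_1(1+\delta)\ell$ and $v\ge c\delta$. Hence $w\le(1+C_2\ell)v$ on $\p\Sigma_\delta$, with $C_2=C_1(1+\delta)/(c\delta)$. By Lemma \ref{lem:max} this inequality holds on $\overline\Sigma_\delta$. At the point $x$ it gives
\[
v(y)\le w(x)\le(1+C_2\ell)v(x)\le v(x)+Cs\ell.
\]
Exchanging $x$ and $y$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $\rho(p)=s\in(0,\delta]$ and $a=v(p)/s$. Then $c\le a\le C$, and
\[
|v(z)-a\rho(z)|\le C\big(|z-p|^2+s^2\big)\qquad\text{for }z\in\overline\Sigma_s.
\]
\end{lemma}
\begin{proof}
The bounds for $a$ follow from \eqref{eq:vrho}. The function $v-a\rho$ vanishes on $\p\Omega$. On $\{\rho=s\}$ it equals $v-v(p)$, so its modulus is at most $Cs|z-p|$ by Lemma \ref{lem:level}. Young's inequality gives
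\[
|v-a\rho|\le E:=c|z-p|^2+C_3s^2\qquad\text{on }\p\Sigma_s.
\]
Since $a\ge c$, the function $a\rho-E$ is plurisubharmonic in $\Sigma_s$ by \eqref{eq:rho}. Lemma \ref{lem:max} therefore gives
\[
v\ge a\rho-E\qquad\text{in }\Sigma_s.
\]

For the upper bound, note that $\Delta(\rho^2)=2|D\rho|^2+2\rho\Delta\rho\ge2$ and $\Delta(a\rho+E)\le C_4$ in $\Sigma_s$. So $a\rho+E+C_4(s^2-\rho^2)$ is superharmonic in $\Sigma_s$, and it is at least $v$ on $\p\Sigma_s$. As $v$ is subharmonic,
\[
v\le a\rho+E+C_4s^2\qquad\text{in }\Sigma_s.\qedhere
\]
\end{proof}

\subsubsection{The global estimate}
We now prove \eqref{eq:C2} at a point $\zeta\in\Omega^c$. For small $h\ne0$, let $t=|h|/|\zeta|$ and $T_\pm$ be as in Lemma \ref{lem:linear}. Put
\[
s=2Rt\sup|D\rho|,\qquad w=\tfrac12\,(u\circ T_++u\circ T_-).
\]
The function $w$ is continuous, nonpositive and $k$-subharmonic on $\C^n$. We take $h$ so small that $s\le\min\{\delta,\rho(\zeta)\}$.

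Suppose $\rho(z)=s/2$. Then $|T_\pm z-z|\le Rt$, so $|\rho(T_\pm z)-\rho(z)|\le s/2$. Thus $z$, $T_+z$ and $T_-z$ all lie in $\overline\Sigma_s$. By \eqref{eq:dist} they are within distance $Ct$ of a point $p$ with $\rho(p)=s$. Apply Lemma \ref{lem:layer} at these three points, and then Taylor's formula and Lemma \ref{lem:linear}:
\begin{align*}
2\big(w(z)-u(z)\big)&\le a\big(\rho(T_+z)+\rho(T_-z)-2\rho(z)\big)+Ct^2\\
&\le a\,D\rho(z)\cdot(T_++T_--2I)z+Ct^2\le Ct^2.
\end{align*}
By \eqref{eq:C0}, $-u$ has a positive lower bound on $B_R\cap\Omega^c$. Consequently
\begin{equation}\label{eq:w}
w\le(1-C_5t^2)\,u
\end{equation}
on $\{\rho=s/2\}$.

Assume also that $C_5t^2<1$. Lemma \ref{lem:max}, applied to $w/(1-C_5t^2)\le0$ on $U=\{\rho>s/2\}$, shows that \eqref{eq:w} holds in $U$. Since $\zeta\in U$ and $T_\pm\zeta=\zeta\pm h$, we conclude that
\[
u(\zeta+h)+u(\zeta-h)-2u(\zeta)\le2C_5\,|u(\zeta)|\,\frac{|h|^2}{|\zeta|^2}.
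\]
The conditions imposed on $h$ are uniform for $\zeta$ in a compact subset of $\Omega^c$. This completes the proof of Theorem \ref{thm:est}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Uniqueness}
Let $u_1,u_2\in C(\overline{\Omega^c})$ be $k$-subharmonic solutions of \eqref{eq:main}. For $L>R$, the comparison principle gives
\[
|u_1-u_2|\le\max_{\p B_L}|u_1-u_2|\qquad\text{in }B_L\setminus\overline\Omega.
\]
The right side tends to $0$ as $L\to\infty$, so $u_1=u_2$.

\subsection{$C^{1,1}$ estimates and existence}
Let $u$ be the envelope of Section \ref{sec:est}. It equals $-1$ on $\p\Omega$, and it tends to $0$ at infinity by \eqref{eq:C0}.

Let $\xi\in\mathbb R^{2n}$ be a unit vector. Take $h=\varepsilon\xi$ in \eqref{eq:C2}, divide by $\varepsilon^2$, and let $\varepsilon\to0$. In view of \eqref{eq:C0}, this gives
\[
u_{\xi\xi}\le C|z|^{-\frac{2n}k}
\]
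in the sense of distributions on $\Omega^c$. Completing $\xi$ to an orthonormal basis and using $\Delta u\ge0$, we also get $u_{\xi\xi}\ge-(2n-1)C|z|^{-2n/k}$. By polarization, all second derivatives of $u$ are bounded functions, and $|D^2u|\le C|z|^{-2n/k}$ a.e. Thus $u\in W^{2,\infty}(\Omega^c)$. Since $\p\Omega$ is smooth and compact, this space is $C^{1,1}(\overline{\Omega^c})$, with an equivalent norm. Together with \eqref{eq:C0} and \eqref{eq:C1}, this proves \eqref{eq:decay}.

It remains to verify the equation. On compact subsets of $\Omega^c$ the mollifications of $u$ converge uniformly to $u$, and their Hessians converge boundedly and a.e.\ to $D^2u$. By (a) and (b), $\lambda(u_{i\bar j})\in\overline\Gamma_k$ a.e., and $(dd^cu)^k\wedge\omega^{n-k}$ is a constant multiple of $H_k(u)\,dV$ in $\Omega^c$.

Suppose that $H_k(u)>0$ on a subset of $\Omega^c$ of positive measure. By Rademacher's theorem applied to $Du$, there are a point $z_0\in\Omega^c$ and a real quadratic polynomial $P$ with
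\[
u=P+o(|z-z_0|^2),\qquad\lambda(P_{i\bar j})\in\Gamma_k.
\]
As $\Gamma_k$ is open, we can fix $\eta>0$ such that
\[
w=P-2\eta|z-z_0|^2+\eta r^2
\]
is $k$-subharmonic for every $r>0$. For small $r$ we have $w=P-\eta r^2\le u$ on $\p B_r(z_0)$, while $w(z_0)>u(z_0)$. This contradicts Lemma \ref{lem:max}. Hence $H_k(u)=0$ a.e.\ in $\Omega^c$, and $u$ solves \eqref{eq:main}.\qed

\end{document}
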